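\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\def\GSp{{\rm GSp}}
\def\PGSp{{\rm PGSp}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\GSO{{\rm GSO}}
\def\SO{{\rm SO}}
\def\Ind{{\rm Ind}}
\def\Mat{{\rm Mat}}
\def\Sh{{\rm Sh}}
\def\Re{\operatorname{Re}}
\def\A{\mathbb{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\bff{\mathbf{f}}
\def\hk{\mathsf{t}}

\begin{document}
\title[The degree five integral and Saito--Kurokawa forms]{On the degree five integral for $\GSp(4)$ with a Saito--Kurokawa form in place of the Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

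\begin{abstract}
File's integral for the degree five $L$-function of $\GSp(4)$ pairs a cusp form with a binary theta lift and a Siegel Eisenstein series. I extend his theorem to degenerate principal series whose inducing character is not automorphic. The Eisenstein series is then replaced by a Saito--Kurokawa form, which may be cuspidal. Under a local convergence condition the integral is still a constant times File's integral of the Bessel model over the bad places, and its absolute square is given by an exact formula in terms of the central value of a degree ten $L$-function. The ground field is any number field, and the forms need not be holomorphic.
\end{abstract}
\maketitle

\section{Introduction}

In 1988 Piatetski-Shapiro and Rallis~\cite{PSR} put into adelic form the integral by which Andrianov and Kalinin~\cite{AK} had continued the standard $L$-function of a Siegel modular form. The integrand has three factors: a cusp form, a theta series, and a Siegel Eisenstein series. File~\cite{File} found that in genus two one may pass to similitude groups and use the theta lift of a character of $\GSO_2$. His integral unfolds to the Bessel model. His main theorem expresses it as the partial degree five $L$-function times an integral $d$ over the bad places.

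Later work explained and enlarged this construction. Ginzburg and Soudry~\cite{GS1} derived the integral of~\cite{PSR} from the doubling method and proposed an analogue for twists by $\GL_2$. Yan~\cite{Yan} evaluated the analogue, and Jin and Yan~\cite{JY} treated $\Sp_{2n}\times\GL_k$. Each of these integrals contains an Eisenstein series and is computed by unfolding it.

For $\GL_2$ one knows how to do without the Eisenstein series. Replacing it by a cusp form in Rankin's integral gives the triple product period, whose square is a central $L$-value by Harris and Kudla~\cite{HK} and Ichino~\cite{Ic08}. Ichino~\cite{Ic05} and Qiu~\cite{Qiu} treated the corresponding period of a form of genus one, a theta function, and a form of half-integral weight.

In this paper I take the same step for File's integral. His sections belong to a representation induced from an idele class character of the Siegel Levi subgroup. The integral $d$ makes sense for any character $\mu$ of $\A^\times$. If $\mu$ is made from the local parameters of a cuspidal representation $\tau$ of $\PGL_2$, there is no Eisenstein series, but the induced representation can still map to automorphic forms. The image is a Saito--Kurokawa lift of $\tau$~\cite{PS,Sch}. I show that File's factorization survives, with the same $d$. The degree five $L$-value is replaced by a square root of $L(\frac12,\pi\times\tau\otimes\chi_T)$. This gives a triple product formula on $\GSp_4$, and a criterion for the period to be nonzero.

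I do not know of an earlier evaluation of this period. Kohnen and Skoruppa~\cite{KS} integrated a Siegel cusp form against a Saito--Kurokawa form and a Klingen Eisenstein series, which they unfolded. Cauchi and Gutierrez Terradillos~\cite{CG} study a related period on $\GL_4\times\GL_2$.

The proof borrows several ideas. Ikeda~\cite{Ik06} used his lifts as kernel functions and conjectured a formula for the resulting periods; see also Atobe~\cite{At}. The constant in my theorem is a period of this kind. I build the kernel from the given Saito--Kurokawa representation by descent from a residue on $\Sp_{12}$, in the manner of Ginzburg, Rallis, and Soudry~\cite{GRS}, using Ikeda's treatment of Fourier--Jacobi coefficients~\cite{Ik94}. The same residue satisfies a Siegel--Weil identity of the type introduced by Ginzburg and Soudry~\cite{GS2}. I prove the identity that is needed, regularizing by a Hecke operator as in~\cite{Ic01}. It connects the period with the central value of Yan's integral. A particular choice of section then turns the bad part of Yan's integral into File's $d$.

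The theorem does not cover every Saito--Kurokawa representation. It concerns those that are quotients of a degenerate principal series, since $d$ is defined only for these. In particular $\tau$ has no supercuspidal component. I also leave out real components of weight two, and those $\pi$ which are CAP or have extra twists. Arthur's classification~\cite{Ar} is used in Proposition~\ref{SW} and Lemma~\ref{constant}.

\section{Summary of Results}\label{summary}

Let $F$ be a number field and $T$ an anisotropic binary form over $F$, with discriminant field $E$ and character $\chi=\chi_T$. Put $H=\GSO(V_T)$. Let $\pi$ be a unitary cuspidal representation of $\GSp_4(\A)$ and $\phi\in\pi$. Let $\nu$ be an automorphic character of $H(\A)$ extending the central character of $\pi$. As in~\cite{File}, $\theta_\varphi(\nu^{-1})$ is the theta lift and $\phi^{T,\nu}$ is the Bessel coefficient. For an automorphic form $\Phi$ on $\PGSp_4(\A)$ put
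\[
I(\Phi,\phi,\varphi)=\int\limits_{\A^\times\GSp_4(F)\backslash\GSp_4(\A)}\Phi(g)\,\phi(g)\,\theta_\varphi(\nu^{-1})(g)\,dg .
\]

Let $\mu=\otimes\mu_v$ be a character of $\A^\times$, not assumed trivial on $F^\times$. Let $\Ind(\mu)$ be normalized induction from the character $\mathrm{diag}(a,\lambda\,{}^ta^{-1})\mapsto\mu(\lambda^{-1}\det a)$ of the Siegel parabolic subgroup. For data unramified outside a finite set $S$, and a holomorphic section $f_s\in\Ind(\mu|\cdot|^s)$ with $f_0=f$, File's integral over the bad places is
\[
d(s;f,\phi,\varphi)=\int\limits_{N(\A_S)\backslash\Sp_4(\A_S)}f_s(g)\,\phi^{T,\nu}(g)\,\omega(g)\varphi(1_2)\,dg .
\]
It converges for $\Re s\gg0$. When $\mu=|\cdot|^w$ and $E(f)$ is the Eisenstein series, File's theorem reads
\[
I(E(f),\phi,\varphi)=\frac{L^S(w+\frac12,\pi\otimes\chi)}{\zeta^S(w+\frac32)\,\zeta^S(2w+1)}\;d(0;f,\phi,\varphi).
\]

I replace the map $f\mapsto E(f)$ by a map $\cF$ of the following kind.
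\begin{enumerate}
\item[(A)] $\tau$ is a cuspidal representation of $\PGL_2(\A)$, each $\tau_v$ is a quotient of the principal series $\mu_v\times\mu_v^{-1}$, and no real $\tau_v$ is the discrete series of weight two. The intertwining map $\cF:\Ind(\mu)\to\Sigma$ is onto an irreducible square-integrable automorphic representation $\Sigma$.
\end{enumerate}
The classical holomorphic Saito--Kurokawa lifts are examples, and so are the lifts of even Maass forms of level one~\cite{Sch}. The hypothesis on $\pi$ is the following.
\begin{enumerate}
\item[(B)] The restriction of $\pi$ to $\Sp_4$ has a generic Arthur parameter. The only quadratic idele class characters $\eta$ with $\pi_v\otimes\eta_v\cong\pi_v$ at almost all $v$ split in $E$ are $1$ and $\chi$.
\end{enumerate}
By quadratic base change this holds if $\pi$ transfers to a cuspidal representation of $\GL_4$ with no self-twist. Part of the theorem uses a convergence condition.
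\begin{enumerate}
\item[(C)] For $v\in S$ and $j=1,2$, each normalized exponent of $\pi_v$ along the parabolic subgroup with Levi factor $\GL_j\times\Sp_{4-2j}$ has absolute value $|\det|^e$ with $e+j/2>|\Re\mu_v|$.
\end{enumerate}
It holds at $v$ if $\pi_v$ is tempered and $\tau_v$ is a principal series. It also holds if $\tau_v$ has weight $2k$ and $\pi_v$ is holomorphic of weight $(k_1,k_2)$ with $k_1\geq k_2\geq k+2$.

The adjoint of $\cF$ sends $\Phi\in\Sigma$ to the section $f_\Phi\in\Ind(\bar\mu^{-1})$ defined by
\begin{equation}\label{adjoint}
(\varphi,\varphi')\!\!\int\limits_{\Sp_4(F)\backslash\Sp_4(\A)}\!\!\Phi\,\overline{\cF(f)}\,dg
=\!\!\int\limits_{N(\A_S)\backslash\Sp_4(\A_S)}\!\! f_\Phi(g)\overline{f(g)}\;\omega(g)\varphi(1_2)\,\overline{\omega(g)\varphi'(1_2)}\,dg
\end{equation}
for all $f,\varphi,\varphi'$. Here $(\varphi,\varphi')$ is the inner product in $L^2(\Mat_2(\A))$. This is a definition, because the Iwasawa decomposition shows that the right side is $(\varphi,\varphi')$ times a positive multiple of the usual pairing of $f_\Phi$ with $f$. Finally put
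\[
\cL^S(s)=\frac{L^S(s+\frac12,\pi\times\tau\otimes\chi)}{L^S(s+\frac32,\tau)\,L^S(2s+1,\tau,\mathrm{Ad})\,\zeta^S(2s+2)},
\]
where the numerator is the degree five $L$-function twisted by $\tau\otimes\chi$.

Section~\ref{residues} constructs the kernel, and Section~\ref{siegelweil} proves the Siegel--Weil identity. Section~\ref{global} recalls Yan's integral, and Section~\ref{ramified} deals with the places in $S$. Together they give the following theorem.

\begin{maintheorem}\label{main}
Assume {\rm(A)} and {\rm(B)}. Let $\pi^+$ be an irreducible summand of the restriction of $\pi$ to the subgroup of $\GSp_4(\A)$ whose similitudes are norms from $\A_E^\times$. For every sufficiently large $S$ there is a constant $c$ with the following properties, for all $\phi\in\pi^+$, $\varphi$, $f$, and $\Phi\in\Sigma$ unramified outside $S$.
\begin{enumerate}
\item[(a)] The function $\cL^S(s)\,d(s;f_\Phi,\phi,\varphi)$ continues holomorphically to $s=0$, and its value there is $2\,\bar c\,I(\Phi,\phi,\varphi)$.
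\item[(b)] If {\rm(C)} holds, then $d(s;f,\phi,\varphi)$ and $d(s;f_\Phi,\phi,\varphi)$ are holomorphic at $s=0$, and
\[
I(\cF(f),\phi,\varphi)=c\cdot d(0;f,\phi,\varphi).
\]
Consequently, for $\Phi=\cF(f)$,
\[
|I(\Phi,\phi,\varphi)|^2=\frac{L^S(\frac12,\pi\times\tau\otimes\chi)}{2\,L^S(\frac32,\tau)\,L^S(1,\tau,\mathrm{Ad})\,\zeta^S(2)}\;d(0;f_\Phi,\phi,\varphi)\,\overline{d(0;f,\phi,\varphi)} .
\]
\end{enumerate}
\end{maintheorem}

If $\mu_v$ is unitary for $v\in S$, then $f_{\cF(f)}=\kappa f$, where $\kappa>0$ measures the Petersson norm on $\Sigma$. Unless $d$ vanishes identically, (b) then says that $|c|^2=\frac12\kappa\,\cL^S(0)$.

\begin{cor}\label{criterion}
Assume {\rm(A)} and {\rm(B)}. Suppose that $\pi$ is tempered and that every $\tau_v$ is a principal series. Then $I$ is not identically zero for $\Phi\in\Sigma$, $\phi\in\pi$ if and only if $\pi$ has a nonzero $(T,\nu)$ Bessel coefficient and $L(\frac12,\pi\times\tau\otimes\chi)\neq0$.
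\end{cor}

\section{Notation}

For a group $Q$ over $F$ write $[Q]=Q(F)\backslash Q(\A)$ and $Q_S=Q(\A_S)$. If $Q$ is unipotent, $[Q]$ has volume one. The set $S$ contains the archimedean places, the divisors of $6$, and the places where some datum ramifies. A vector at $S$ is identified with its product with the normalized spherical vectors outside $S$. The measure on $Q_S$ is obtained from that on $Q(\A)$ by giving $Q(\mathcal O_v)$ volume one for $v\notin S$.

Archimedean representations are smooth of moderate growth, and linear forms are continuous. Automorphic forms need not be $K$-finite. Eisenstein series of smooth sections are meromorphic and continuous in the section~\cite{Lap}. Induction is normalized and written $\times$ and $\rtimes$. Right translation is $R$.

I identify the Lie algebra of the symplectic group of a space with the symmetric square of that space. For subspaces $A$ and $B$, the symbol $AB$ denotes the span of the products $ab$, and a nilpotent subalgebra is identified with its unipotent group. An isotropic subspace $D$ has stabilizer $P_D$ with unipotent radical $U_D=DD^\perp$. I write $P_j$ if only $j=\dim D$ matters. The constant term of a form $\Xi$ along $P_D$ is $\Xi_D$.

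Let $W=Y\oplus Y^*$ and $X\oplus X^*$ be polarized symplectic spaces of dimension four. Let $W'=Y'\oplus Y'^*$ be $W$ with the form negated. Put
\[
G=\Sp(W),\quad G'=\Sp(W'),\quad G^\square=\Sp(W\oplus W'),\quad G_X=\Sp(X\oplus W\oplus X^*).
\]
These lie in $\Sp_{12}=\Sp(X\oplus W\oplus X^*\oplus W')$. I identify $G'$ with $G$. The Siegel parabolic subgroup of $G$ is $P=P_Y$, with radical $N=YY$ and Levi elements $m(a)$. The Fourier coefficient of $\phi$ for the character $\psi_T$ of $N$ is $\phi^T$. Put $L=X^*\oplus Y$, a Lagrangian for $G_X$, and let $W^\Delta\subset W\oplus W'$ be the diagonal.

Let $I_m(\eta)$ be the representation of $\Sp_{2m}$ induced from $\eta\circ\det$ on the stabilizer of a Lagrangian $\Lambda$. For $m=2,4,6$ I take the groups $G'$, $G^\square$, $\Sp_{12}$ and $\Lambda=Y'$, $W^\Delta$, $X^*\oplus W^\Delta$. A section $\xi\in I_4(\eta)$ satisfies $\xi(g,g')=\xi(g'^{-1}g,1)$ and is determined by these values. Locally $C_c^\infty(G)\subset I_4(\eta)$ in this way. At a finite place the Jacquet module of $I_m(\eta)$ along $P_1$ is glued from the two representations
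\begin{equation}\label{jacquet}
\eta^{\pm1}|\cdot|^{-(m-1)/2}\otimes I_{m-1}(\eta|\cdot|^{\pm1/2}).
\end{equation}

Let $\Delta$ be the Speh representation of $\GL_4(\A)$ attached to $\tau$. It consists of the square-integrable forms with cuspidal support $\tau|\cdot|^{-1/2}\otimes\tau|\cdot|^{1/2}$~\cite{MW89}. Since $\bar\tau=\tau$, each $\tau_v$ is also a quotient of $\bar\mu_v\times\bar\mu_v^{-1}$. I use without comment that Satake parameters at almost all places determine an isobaric sum~\cite{JS}. For example, $\Sigma$ is either cuspidal, or concentrated on $P$ with constant terms in $\tau|\cdot|^{-1/2}\rtimes1$.

\section{The Weil Representation}

\subsection{Jacobi Groups}
Define unipotent groups
\[
U=XX+XW\subset G_X,\qquad U'=YY+YW'\subset G^\square,\qquad Z=XX+XY+YY .
\]
The Weil representation $\omega$ of $G$ on $\mathcal S(\Mat_2)$ satisfies
\[
\omega(m(a))\varphi(x)=\chi(\det a)|\det a|\,\varphi(xa),\qquad \omega(n)\varphi(1)=\psi_T^{-1}(n)\varphi(1),
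\]
where $1=1_2$. It extends to $U\rtimes G$. The group $XY^*=\Mat_2$ acts by translations, $XX$ acts by a nondegenerate character, and $XY$ acts by multiplication by characters. Let $\psi_Z$ be the character of the abelian group $Z$ which is trivial on $YY$ and satisfies $\omega(z)\varphi(1)=\psi_Z^{-1}(z)\varphi(1)$ on $XX+XY$. The theta series $\theta_\varphi$ on $U\rtimes G$ satisfy
\begin{equation}\label{thetanorm}
\int_{[U]}\theta_\varphi(ug)\overline{\theta_{\varphi'}(ug)}\,du=(\varphi,\varphi').
\end{equation}

Let $\Omega$ be the Weil representation of $U_X\rtimes G^\square$ in which $XX$ acts by $\psi_Z$. Its restriction to $(U\rtimes G)\times G'$ is $\bar\omega\,\hat\otimes\,\omega$. The functional $\bar\varphi_0\otimes\varphi\mapsto(\varphi,\varphi_0)$ is fixed by $XW^\Delta$ and by the unipotent elements of $P_{W^\Delta}$.

The group $U'$ commutes with $XY$. It therefore acts on the $(XY,\psi_Z)$-coinvariants of $\Omega$, which are given by $\bar\varphi_0\otimes\varphi\mapsto\overline{\varphi_0(1)}\,\varphi$. This extends $\omega$ to the Weil representation of $U'\rtimes G'$ in which the center $N$ acts by $\psi_T$. The stabilizer of $W^\Delta$ in $U'$ fixes $(\varphi,\varphi_0)$, hence also its Fourier component $\overline{\varphi_0(1)}\varphi(1)$. So it fixes evaluation at $1$ on $\omega$.

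\subsection{Fourier--Jacobi Coefficients}
Let $(m,D,\psi,\varrho,\lambda)$ be one of
\[
\bigl(6,\ X,\ \psi_Z,\ \Omega,\ \bar\varphi_0\otimes\varphi\mapsto(\varphi,\varphi_0)\bigr),\qquad
\bigl(4,\ Y,\ \psi_T^{-1},\ \bar\omega,\ \text{evaluation at }1\bigr).
\]
In both cases $\Lambda\cap D=0$, and $\lambda$ is the functional on $\varrho$ fixed by $U_D\cap P_\Lambda$. The next lemma is a version of the results of~\cite{Ik94}.

\begin{lem}\label{FJ}
{\rm(i)} At each place there is a surjective map of Jacobi group modules $J:I_m(\eta)\to\varrho\,\hat\otimes\,I_{m-2}(\eta\chi)$, entire in $\eta$, through which every $(DD,\psi)$-equivariant functional factors. For $\Re\eta\gg0$ the equation $J\xi=\varphi\otimes\xi'$ means
\[
\int_{DD}\xi(zug)\psi^{-1}(z)\,dz=\lambda(\varrho(ug)\varphi)\,\xi'(g)\qquad(u\in U_D,\ g\in\Sp_{2m-4}).
\]

{\rm(ii)} Suppose $|\Re\eta_v|<\frac12$ for $v\notin S$. Let $\iota$ be an intertwining map from the global $I_m(\eta)$ to automorphic forms. There is such a map $\iota'$ on $I_{m-2}(\eta\chi)$ for which $J\xi=\varphi\otimes\xi'$ at $S$ implies
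\[
\int_{[DD]}\iota(\xi)(zug)\psi^{-1}(z)\,dz=\theta_\varphi(ug)\,\iota'(\xi')(g).
\]
\end{lem}

\begin{proof}
Let $I^0$ be the space of sections vanishing to infinite order at the Lagrangians that meet $D$. These are the Schwartz sections on the open cell. The open cell is a bundle over the Lagrangian Grassmannian of $D^\perp/D$ with fiber $(U_D\cap P_\Lambda)\backslash U_D$, and $DD$ acts freely on it. On $I^0$ the integral converges for all $\eta$. By the Stone--von Neumann theorem it identifies the $(DD,\psi)$-coinvariants of $I^0$ with $\varrho\,\hat\otimes\,I_{m-2}(\eta\chi)$. A bump function on $DD$ gives a right inverse which is entire in $\eta$.

Choose $\beta\in\mathcal S(DD)$ with $\int\beta\psi=1$ whose Fourier transform has compact support among the nondegenerate characters. Suppose a Lagrangian contains $0\neq x\in D$. The group $xD$ fixes it and acts polynomially on jets of sections there. The integral of $\beta$ times a polynomial over a coset of $xD$ is zero, since the characters trivial on $xD$ are degenerate. Thus $R(\beta)$ maps $I_m(\eta)$ into $I^0$. An equivariant functional takes the same value on $\xi$ and $R(\beta)\xi$. Putting $J\xi=J(R(\beta)\xi)$ proves (i).

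Outside $S$ the map $J$ takes the spherical vector to the spherical vector times the Siegel series of a unimodular binary form, which is
\[
L(\tfrac{m-1}2,\eta_v\chi_v)\,L(\tfrac{m+1}2,\eta_v)^{-1}L(m-1,\eta_v^2)^{-1}\neq0 .
\]
Divide by these scalars. By (i), the Fourier coefficient of $\iota(\xi)$ at the identity is a functional on the global $\varrho\,\hat\otimes\,I_{m-2}(\eta\chi)$, invariant under rational points. A $U_D(F)$-invariant functional on $\varrho$ is a multiple of the theta functional. The multiplier is an $\Sp_{2m-4}(F)$-invariant functional on $I_{m-2}(\eta\chi)$, and it defines $\iota'$.
\end{proof}

\section{Residues of Eisenstein Series}\label{residues}

\subsection{The Local Representations}

\begin{lem}\label{local}
{\rm(i)} The representation $I_2(\mu_v)$ is multiplicity free. For each irreducible quotient $\Pi_2$ of it, and for $m=4,6$, the representation $\tau_v|\cdot|^{(m-1)/2}\rtimes\Pi_{m-2}$ has a unique irreducible quotient $\Pi_m$, and $\Pi_m$ is a quotient of $I_m(\mu_v)$.

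{\rm(ii)} $\Delta_v$ is a quotient of $\mu_v\circ\det\times\mu_v^{-1}\circ\det$.

The same holds with $\bar\mu_v$ in place of $\mu_v$.
\end{lem}

\begin{proof}
I drop the subscript $v$. For (i) it suffices to find irreducible quotients $\Pi_m$ of $I_m(\mu)$ whose Langlands data are those of $\Pi_{m-2}$ preceded by $\tau|\cdot|^{(m-1)/2}$. In the first two cases below I do this by embedding $\Pi_m$ in $\tau|\cdot|^{-(m-1)/2}\rtimes\Pi_{m-2}$.

\emph{Principal series.} Here $|\Re\mu|<\frac12$, and $\Pi_m=I_m(\mu)$ is irreducible for even $m$~\cite{KR,Lee,LZ}. Restriction of sections maps $I_m(\mu)$ onto $I_{m-1}(\mu|\cdot|^{1/2})$. The intertwining integral from the latter to $\mu^{-1}|\cdot|^{-(m-1)/2}\rtimes I_{m-2}(\mu)$ converges, because $\Re\mu+\frac12>0$, and it is nonzero. Frobenius reciprocity gives the embedding for $m=2,4,6$. The representation in (ii) is irreducible and equals $\Delta$.

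\emph{Special representations.} Here $v$ is finite and $\mu=\epsilon|\cdot|^{-1/2}$ with $\epsilon^2=1$. I use the following results of~\cite{KR}; see also~\cite[Proposition 3.1]{IY}. The module $I_m(\mu)$ is multiplicity free. It has a unique irreducible quotient $\Pi_m$, which is also the unique irreducible submodule of $I_m(\mu^{-1})$. The kernel and the cokernel are both $\bigoplus_VR_m(V)\neq0$. Here $V$ runs over the quadratic spaces of dimension $m$ and character $\epsilon$, and $R_m(V)$ is the space of Siegel--Weil sections. Also $I_{m-1}(\epsilon)=\bigoplus_VR_{m-1}(V)$.

The last fact and \eqref{jacquet} show that $\Pi_m$ does not have the exponent $\epsilon|\cdot|^{-m/2}$ along $P_1$. Let $\mathcal D$ be the exact functor taking the $(\epsilon|\cdot|^{1-m/2},\epsilon|\cdot|^{-m/2})$-part of the Jacquet module along $\GL_1^2\times\Sp_{2m-4}$. By \eqref{jacquet}, $\mathcal DI_m(\mu^{\pm1})=I_{m-2}(\mu^{\pm1})$. These two modules are not isomorphic, so $\mathcal D\Pi_m\neq0$. As $\mathcal D\Pi_m$ is a quotient of the first and a submodule of the second, it equals $\Pi_{m-2}$. Hence $\Pi_m$ embeds in $\epsilon|\cdot|^{1-m/2}\times\epsilon|\cdot|^{-m/2}\rtimes\Pi_{m-2}$. The missing exponent forces it into the submodule $\tau|\cdot|^{-(m-1)/2}\rtimes\Pi_{m-2}$. The Langlands exponents of $\Pi_2$ are at most $1$, so these data are in Langlands order. Part (ii) is the case of two linked segments in~\cite{Ze}.

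\emph{Real discrete series.} Here $\tau$ has weight $2k\geq4$ and $\mu=\mathrm{sgn}^\alpha|\cdot|^{1/2-k}$. Put $\ell=k+m/2$. The $K$-types of $I_m(\mu)$ have multiplicity one, and their highest weights $\lambda$ have all entries congruent to $\alpha$ modulo $2$. By~\cite{Lee} the irreducible quotients are the modules $A(p,q)$, with $p+q=m$ and $p\equiv\alpha+\ell$, whose $K$-types are cut out by
\[
\lambda_p\geq\ell-q,\qquad \lambda_{p+1}\leq p-\ell .
\]
The lowest $K$-type of $A(p,q)$ is $((\ell-q)^p,(p-\ell)^q)$.

I claim that one can pass from $\Pi_{m-2}=A(p-1,q-1)$ to $\Pi_m=A(p,q)$. By symmetry assume that $p-q$ is $0$ or $2$. After $2\rho_c$ is added to the lowest $K$-type, its entries are $\ell+p+1-2i$ for $i\leq p$ and $-(\ell+q+1-2i)$ for $i\leq q$. Vogan's algorithm~\cite{Vo} then gives a parameter with $q$ pairs $\pm(k-\frac12)$, together with the entries $k,k-1$ if $p=q+2$. So the Langlands data are $\tau|\cdot|^{s_1},\dots,\tau|\cdot|^{s_q}$, together with the discrete series $A(2,0)$ if $p=q+2$. The infinitesimal character has entries $k-\frac12+j$ with $|j|\leq\frac{m-1}2$. Comparing largest entries in turn gives $s_i=\frac{m+1}2-i$, which proves the claim. Part (ii) is the realization of the Speh representation in~\cite{SS}.
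\end{proof}

\subsection{A Residue on $\Sp_{12}$}
The restrictions to $G'(\A)$ of the forms in $\bar\Sigma$ make up a finite sum of inequivalent irreducible quotients of $I_2(\bar\mu)$. Let $\Pi_2$ be one of them.

\begin{prop}\label{Pi6}
There is an intertwining map $\iota_6$ from $I_6(\bar\mu)$ onto a nonzero space $\Pi_6$ of automorphic forms on $\Sp_{12}(\A)$, such that for $\Xi\in\Pi_6$ the following hold.
\begin{enumerate}
\item[(i)] If $\dim D$ is odd, then $\Xi_D=0$.
\item[(ii)] If $\dim D=2$, then $\Xi_D$ is induced from $\tau|\cdot|^{-5/2}$ on $\GL(D)$.
\item[(iii)] If $\dim D=4$, then $\Xi_D\in\Delta|\cdot|^{-2}\rtimes\Pi_2$, and $\Xi_D\neq0$ when $\Xi\neq0$.
\item[(iv)] If $\dim D=6$, then a scalar $t\in\GL(D)$ multiplies $\Xi_D$ by $|t|^{12}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m=4$ and then $m=6$, form the Eisenstein series of $\tau|\cdot|^s\rtimes\Pi_{m-2}$ and put $s_0=(m-1)/2$. On spherical vectors outside $S$ its intertwining operator $M(s)$ acts by
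\[
\frac{L^S(s-s_0+1,\tau\times\tau)}{L^S(s+s_0,\tau\times\tau)}\cdot\frac{L^S(s,\tau)\,\zeta^S(2s)}{L^S(s+1,\tau)\,\zeta^S(2s+1)} .
\]
This has a pole at $s_0$, and the local operators do not vanish at any point. So $M(s)$ has a pole at $s_0$.

The cuspidal exponents of the series arise by inserting $s$ or $-s$ among those of $\Pi_{m-2}$, which by induction are $1-s_0,2-s_0,\dots$, all negative. Only the term $M(s)$ begins with $-s_0$ at $s=s_0$, so the series has a pole. The terms containing $+s$ involve only operators for $\GL_4$ which interchange twists of $\tau$ differing by at least $2$, and they are holomorphic. Hence the leading Laurent coefficient has only negative exponents, and it is square-integrable~\cite[I.4.11]{MW}. The leading coefficients therefore form a semisimple quotient $\Pi_m$ of the induced representation. By Lemma~\ref{local}, $\Pi_m$ is irreducible and is a quotient of $I_m(\bar\mu)$.

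By \eqref{jacquet} at one place outside $S$, every cuspidal exponent of $\Pi_m$ begins with $-s_0$. So the constant term along $P_2$ comes from $M(s)$ alone, and lies in $\tau|\cdot|^{-s_0}\rtimes\Pi_{m-2}$. Thus $\Pi_6$ is concentrated on a parabolic subgroup with Levi factor $\GL_2^2\times\Sp_4$ or $\GL_2^3$, and its constant term along the first of these lies in $\tau|\cdot|^{-5/2}\times\tau|\cdot|^{-3/2}\rtimes\Pi_2$. This gives (i) and (ii). It gives (iii), because $\Xi_D$ is then square-integrable on $\GL_4$ modulo the center. In (iv) the character is $|\det|^{-3/2}\delta_{P_D}^{1/2}=|\det|^2$.
\end{proof}

\subsection{Fourier Coefficients of the Residue}
The characters of $[U_D]$ which are trivial on $DD$ are $\psi_y(xw)=\psi_0(\langle yx,w\rangle)$, where $y:D\to D^\perp/D$ is linear and $\psi_0$ is a fixed additive character. Let $\Xi^y$ be the corresponding Fourier coefficient.

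\begin{lem}\label{small}
If $\Xi\in\Pi_6$ and $\Xi^y\neq0$, then $D'=D+yD$ is isotropic, and $\Xi^y$ is left invariant under $U_{D'}(\A)$.
\end{lem}

\begin{proof}
Suppose $\Pi_6$ has a nonzero coefficient along a unipotent group, for the character attached to a linear form $l$ on its Lie algebra. Then $I_6(\bar\mu_v)$ has an equivariant functional at a place $v\notin S$. By the localization principle of Bernstein and Zelevinsky, $l$ vanishes on the stabilizer of some Lagrangian over $F_v$. So $l$ extends to a symmetric bilinear form $q(w,w')=\langle ew,w'\rangle$ whose radical contains that Lagrangian. The image of $e$ is isotropic and $e^2=0$.

If $l$ extends the linear form of $\psi_y$, then $ex\equiv yx$ modulo $D$ for $x\in D$. Hence $D'=D+eD$ is isotropic and $eD'\subset D'$. This means that $q$ vanishes on $U_{D'}$. Now expand $\Xi^y$ along the two-step group $U_DU_{D'}/U_D$, first along its center and then along the quotient. At each stage only the trivial character can occur.
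\end{proof}

For a section $\bff\in\Delta|\cdot|^s\rtimes1$ on $G_X(\A)$, relative to $L$, put
\[
\bff^{\Sh}(h)=\int_{[XY]}\bff(yh)\psi_Z^{-1}(y)\,dy,\qquad
\cW(\bff)(h)=\int_{XX(\A)}\bff^{\Sh}(zh)\psi_Z^{-1}(z)\,dz .
\]
Since $XY=\mathrm{Hom}(X^*,Y)\subset\GL(L)$, the first integral is the Shalika coefficient of $\Delta$. It is nonzero and factorizable, and its unramified factors do not vanish on spherical vectors~\cite{CFGK}.

For $x\in YX^*$, commuting $x$ past $z$ multiplies $\bff^{\Sh}(zh)$ by a character of $z$ to give $\bff^{\Sh}(zxh)$. Every character of $XX$ arises in this way. It follows that $z\mapsto\bff^{\Sh}(zh)$ is a Schwartz function, supported on integral points outside $S$ when $h\in G_{X,S}$. Its Fourier transform is given by $x\mapsto\cW(\bff)(xh)$. Thus $\cW$ converges for all $s$, and
\begin{equation}\label{injective}
\bff\ \text{is determined by the restriction of $\cW(\bff)$ to $G_{X,S}$.}
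\end{equation}
The same definition applies to $\Xi_L$. Indeed, Proposition~\ref{Pi6}(iii) and a comparison of modulus characters show that $\Xi_L$ restricts on $G_X\times G'$ to an element of $(\Delta\rtimes1)\,\hat\otimes\,\Pi_2$.

Applying Lemma~\ref{FJ}(ii) twice to $\iota_6$ gives maps $\iota_4$ on $I_4(\bar\mu\chi)$ and $\iota_2$ on $I_2(\bar\mu)$.

\begin{prop}\label{descent}
Let $\Xi=\iota_6(\xi_6)$, where $J\xi_6=\bar\varphi_0\otimes\varphi\otimes\xi$ and $J\xi=\bar\varphi'\otimes f'$. Then
\begin{equation}\label{descenteq}
\cW(\Xi_L)(1,g')=\overline{\varphi_0(1)}\,(\varphi,\varphi')\,\iota_2(f')(g').
\end{equation}
The image of $\iota_2$ is $\Pi_2$.
\end{prop}

\begin{proof}
Extend $\psi_Z$ to $B=Z+YW'$, trivially on $U'$. I compute the $(B,\psi_Z)$-coefficient of $\Xi$ at $g'$ in two ways.

First integrate over $[XX]$ and then over $[XY]$. By Lemma~\ref{FJ} the result, at $ug'$ with $u\in U'(\A)$, is $\overline{\varphi_0(1)}\,\theta_\varphi(ug')\,\iota_4(\xi)(ug')$. Its integral over $[U']$ is the right side of \eqref{descenteq}, by Lemma~\ref{FJ} and \eqref{thetanorm} for $U'$.

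Second, integrate over $[YY+XY+YW']$ and expand along the remaining part $YX^*$ of $U_Y$. This gives $\sum\Xi^y$ over the maps $y=y_1+\alpha y_1$. Here $y_1:Y\to X^*$ is the isomorphism defined by $\psi_Z$, and $\alpha:X^*\to X$ is arbitrary. By Lemma~\ref{small} only symmetric $\alpha$ contribute, and these $y$ form a free orbit of $XX(F)$. The same lemma gives $\Xi^{y_1}=(\Xi_L)^{\Sh}$. The remaining integral over $[XX]$ therefore unfolds to the left side of \eqref{descenteq}.

Pure tensors span a dense subspace. So the last assertion follows from \eqref{descenteq}, \eqref{injective}, and Proposition~\ref{Pi6}(iii).
\end{proof}

By Lemma~\ref{local} a map $I_2(\bar\mu)\to\Pi_2$ is unique up to a scalar. Rescale $\iota_6$ and add over the choices of $\Pi_2$. From now on $\iota_6$ is normalized in this way, so that
\begin{equation}\label{normalize}
\iota_2(\bar f)=\overline{\cF(f)}\quad\text{on }G'(\A).
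\end{equation}

\section{A Siegel--Weil Identity}\label{siegelweil}

Fix $v_0\notin S$. Choose an element $\hk$ of the spherical Hecke algebra of $G'(F_{v_0})$ which acts by $1$ on $\Sigma$ and by $0$ on $\tau_{v_0}|\cdot|^{3/2}\rtimes1$. This is possible because the Satake parameters differ. Double cosets in $G'(F_{v_0})$ are stable under inversion, so $\hk$ is its own transpose. It also acts by $1$ on $\bar\Sigma$.

Let $\Xi$ be in the image of $\iota_6$ and let $\Phi\in\Sigma$. For $h\in G_X(\A)$ put
\begin{equation}\label{Theta}
\Theta(h)=\int_{[G']}\hk\Xi(h,g')\,\Phi(g')\,dg',\qquad
\bff(h)=\int_{[G']}\Xi_L(h,g')\,\Phi(g')\,dg' .
\end{equation}
Then $\bff\in\Delta\rtimes1$. The Eisenstein series $\mathcal E$ of $\Delta|\cdot|^s\rtimes1$ is holomorphic on the unitary axis, so $\mathcal E(\bff)$ is defined.

\begin{prop}\label{SW}
$\Theta=\frac12\,\mathcal E(\bff)$.
\end{prop}

Both sides commute with projection to a $K$-type of $G_X$, so I may assume they are $K$-finite. The proof needs three lemmas.

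\begin{lem}\label{decay}
The function $\hk\Xi(h,g')$ decreases rapidly in $g'$, and $\Theta$ has uniform moderate growth.
\end{lem}

\begin{proof}
Let $g'$ lie in a Siegel domain, with diagonal part $(t_1,t_2)$ on $Y'$. Then $g'$ lies in a Siegel domain of $\Sp_{12}$ whose first two simple roots take the values $t_1/t_2$ and $t_2$. The constant term of $\hk\Xi$ for the first root is zero by Proposition~\ref{Pi6}(i). By part (ii), $\Xi_{Y'}(h,\cdot)$ transforms under $\GL(Y')$ by $\tau|\cdot|^{-5/2+11/2}=\tau|\cdot|^{3/2}\delta_P^{1/2}$. So it is killed by $\hk$. Approximation by constant terms~\cite[I.2.10]{MW} gives decay of any order in both $t_1/t_2$ and $t_2$. The implied constants are continuous seminorms of $R(h)\Xi$.
\end{proof}

\begin{lem}\label{exponents}
The function $\Theta$ is an automorphic form with the Satake parameters of $\Delta\rtimes1$ at almost all places. Its cuspidal components along proper parabolic subgroups have exponents $(-\frac12,\pm\frac12)$ on $\GL_2\times\GL_2$, or $-\frac12$ on $\GL_2\times\Sp_4$.
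\end{lem}

\begin{proof}
A section of $I_6(\bar\mu_v)$ is determined by its restriction to $G_X$. The restriction is left equivariant under $\GL(X^*)$ and the radical of $P_{X^*}\cap G_X$, and $G'$ acts on it by left translation through $G$. So the center of the enveloping algebra of $G_X$ acts through that of $G'$, by the Harish-Chandra homomorphism. Hence $\Theta$ has an infinitesimal character.

For $v\notin S\cup\{v_0\}$, the representation generated by $\Theta$ is a quotient of the $G'$-coinvariants of $I_6(\bar\mu_v)\otimes I_2(\mu_v)$. Filter $I_6$ by the orbits of $G_X\times G'$, which are indexed by the dimension $j$ of the intersection of a Lagrangian with $W'$. For $j=1,2$ the piece is induced, as a $G'$-module, from $\bar\mu_v(\det)|\det|^{1+j/2}$ on $\GL_j$. Its cuspidal support contains $\bar\mu_v|\cdot|^{3/2}$. As $|\Re\mu_v|<\frac12$, it contributes nothing. The open orbit contributes $\bar\mu_v\circ\det\rtimes I_2(\mu_v)$.

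This gives the Satake parameters, which force every $\GL$-factor of a cuspidal component to be $\tau|\cdot|^{\pm1/2}$. The exponents of $\bar\mu_v\circ\det\rtimes I_2(\mu_v)$ along $P_1$ are $\mu_v^{\pm1}|\cdot|^{-1/2}$. So the first factor is $\tau|\cdot|^{-1/2}$.
\end{proof}

\begin{lem}\label{constterm}
$\Theta_L-\bff$ has normalized exponent $|\det|^{-1/2}$ on the center of $\GL(L)$.
\end{lem}

\begin{proof}
Integrate $\Xi$ over $[LL]$ and expand along $LW'$. The terms are the $\Xi^y$ with $y:L\to W'$. By Lemma~\ref{small} and Proposition~\ref{Pi6}(i), the image of $y$ is either zero or a Lagrangian of $W'$. Hence
\[
\int_{[LL]}\Xi(uh,g')\,du=\Xi_L(h,g')+\sum_{\gamma\in P(F)\backslash G'(F)}A(h,\gamma g'),\qquad A=\sum_{yL=Y'}\Xi^y .
\]
By the same two facts $A=A_1-A_2$, where $A_1=\Xi_{L+Y'}$ and $A_2$ is the constant term along the flag $L\subset L+Y'$. Since $\hk\Xi_L=\Xi_L$, unfolding gives
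\begin{equation}\label{remainder}
\Theta_L(h)-\bff(h)=\int_{P(F)\backslash G'(\A)}\hk A(h,g')\,\Phi(g')\,dg' ,
\end{equation}
provided the right side converges absolutely.

To check this let $g'=nm(a)k$, where $a$ lies in a Siegel domain of $\GL_2$ and has diagonal part $(t_1,t_2)$. Suppose first that $t_2\geq1$. The argument of Lemma~\ref{decay}, applied on $\GL(L+Y')$, shows that $\hk A_1$ decreases rapidly. Both $\hk A_2=A_2$ and $\Phi$ are square-integrable on this region.

Suppose next that $t_2\leq1$. Each character occurring in $A$ is nontrivial on the subgroup of $\mathrm{Hom}(Y',L)$ which conjugation by $a^{-1}$ multiplies by $t_2$. Integration by parts gives $\hk A\ll t_2^{\,n}(t_1+t_2^{-1})^r$ for every $n$, with $r$ fixed. If also $t_1\geq1$, then $\mathrm{diag}(t_1,1_4,t_2)$ lies in a Siegel domain of $\GL_6$. Both $A_1$ and $A_2$ have zero constant term along the stabilizer of the first basis vector of $Y'$, so $\hk A\ll t_1^{-n}t_2^{-r}$ as well. These bounds prove the convergence.

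The function $A$ is left $N(\A)$-invariant in $g'$, so $\Phi$ may be replaced in \eqref{remainder} by its constant term. Let a scalar $t$ act on $L$ and on $Y'$ at once. It multiplies $A$ by $|t|^{12}$, the constant term of $\Phi$ by $|t|^2$, and the measure by $|t|^{-6}$. So $t\in\GL(L)$ multiplies \eqref{remainder} by $|t|^8$. The square root of the modulus character is $|t|^{10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{SW}]
By Lemma~\ref{exponents} the cuspidal exponents of $\Theta$ lie in the closed cone spanned by the negative roots. Franke~\cite[Theorems 13 and 15]{Fr} proved that such a form is a finite sum of derivatives, at unitary parameters, of Eisenstein series attached to square-integrable forms on Levi subgroups. Only data with the Satake parameters of $\Theta$ are needed. These parameters are those of $\Delta\boxplus\Delta\boxplus1$. They do not occur in the discrete spectrum of $G_X$, because discrete Arthur parameters have no repeated summand~\cite[Theorem 1.5.2]{Ar}. On a proper Levi subgroup the only possible datum is $\Delta$ on $\GL_4$, at $s=0$.

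Thus $\Theta=\operatorname{Res}_{s=0}\mathcal E(\mathbf a_s)$ for a meromorphic section $\mathbf a_s$. Let $M(s)$ be the intertwining operator and put $\mathbf b_s=\mathbf a_s-M(-s)\mathbf a_{-s}$. The functional equation gives $\Theta=\frac12\operatorname{Res}_{s=0}\mathcal E(\mathbf b_s)$.

The constant term $\mathcal E(\mathbf a_s)_L$ is the sum of $\mathbf a_s$, $M(s)\mathbf a_s$, and a middle term. The middle term has cuspidal exponents $(\pm s-\frac12,\mp s-\frac12)$, so its central exponent is $|\det|^{-1/2}$. Lemma~\ref{constterm} therefore gives the following identity of functions on $G_X(\A)$:
\[
\bff=\operatorname{Res}_{s=0}\bigl(\mathbf a_s+M(s)\mathbf a_s\bigr)=\operatorname{Res}_{s=0}\mathbf b_s .
\]
A pole of $\mathbf b_s$ of order greater than one would produce powers of $\log|t|$ under the center of $\GL(L)$, and $\bff$ has none. So the pole is at most simple, and $\Theta=\frac12\mathcal E(\bff)$.
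\end{proof}

\section{Global Integral Representation}\label{global}

Let $\sigma$ be an irreducible cuspidal representation of $G(\A)$, let $\phi\in\sigma$, and form $\cL^S(s)$ with $\sigma$ in place of $\pi$. For a holomorphic section $\bff_s\in\Delta|\cdot|^s\rtimes1$, the integral of Ginzburg and Soudry~\cite{GS1} is
\[
\cZ(s)=\int_{[G]}\int_{[U]}\phi(g)\,\theta_{\varphi_0}(ug)\,\mathcal E(\bff_s)(ug)\,du\,dg .
\]
It is meromorphic, and it is holomorphic at $s=0$.

\begin{prop}[Yan]\label{yan}
For data unramified outside $S$ and $\Re s\gg0$,
\[
\cZ(s)=\cL^S(s)\int_{N_S\backslash G_S}\phi^T(g)\int_{(XY^*)_S}\cW(\bff_s)(ug)\,\omega(ug)\varphi_0(1)\,du\,dg .
\]
\end{prop}

This combines Theorems 1.4 and 1.5 of~\cite{Yan}, in which the cuspidal representation of $\GL_2$ is my $\tau\otimes\chi$. The first unfolds $\cZ(s)$ to the integral of $\phi^T(g)\,\bff_s^{\Sh}(ug)\,\omega(ug)\varphi_0(1)$ over the adelic points of $XY\backslash U$ and $N\backslash G$. The second evaluates the factor at $v\notin S$ for every $(N,\psi_T)$-equivariant functional on $\sigma_v$. I have absorbed the integration over $(XX)_S$ into $\cW$.

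\section{Ramified Integrals}\label{ramified}

The finite and infinite places of $S$ are treated together.

\subsection{The Choice of Section}

\begin{prop}\label{section}
Let $\xi\in C_c^\infty(G_S)$, let $\varphi_0,\varphi$ be Schwartz functions, and let $f_s$ be a holomorphic section through $f_\Phi$. There are a vector $\xi_6$ with $J\xi_6=\bar\varphi_0\otimes\varphi\otimes\xi$ and a holomorphic section $\bff_s\in\Delta|\cdot|^s\rtimes1$ with the following properties.
\begin{enumerate}
\item[(i)] For $u\in U_S$ and $g\in G_S$,
\[
\cW(\bff_s)(ug)=\overline{\omega(ug)\varphi_0(1)}\int_{G'_S}\xi(g,g')\,f_s(g')\,\omega(g')\varphi(1)\,dg' .
\]
\item[(ii)] $\bff_0$ is the section $\bff$ of \eqref{Theta} for $\Xi=\iota_6(\xi_6)$.
\end{enumerate}
\end{prop}

\begin{proof}
All local groups in this proof are taken over $\A_S$. Let $\eta_1=\bar\mu|\cdot|^{s_1}$ and $\eta_2=\bar\mu^{-1}|\cdot|^{s_2}$, and write $f=f_{s_2}\in I_2(\eta_2)$. For $\xi_6\in I_6(\eta_1)$ put
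\[
\mathbf g(h)=\int_{G'}\xi_6(h,g')f(g')\,dg',\qquad
\cW_S(\mathbf g)(h)=\int_{XX}\int_{XY}\mathbf g(yzh)\psi_Z^{-1}(yz)\,dy\,dz .
\]
For $\Re s_1\gg|\Re s_2|$ everything converges absolutely, and
\[
\mathbf g\in\eta_1\circ\det\rtimes I_2(\eta_2)=(\eta_1\circ\det\times\eta_2\circ\det)\rtimes1 .
\]

Suppose $J\xi_6=\bar\varphi_0\otimes\varphi\otimes\xi$, with $\xi$ arbitrary for the moment. By Lemma~\ref{FJ}, the integral of $\xi_6(zyug,g')$ over $XX$ is $(\omega(g')\varphi,\omega(yug)\varphi_0)\,\xi(g,g')$. Fourier inversion on $XY$ gives
\begin{equation}\label{first}
\cW_S(\mathbf g)(ug)=\overline{\omega(ug)\varphi_0(1)}\int_{G'}\xi(g,g')f(g')\,\omega(g')\varphi(1)\,dg' .
\end{equation}
Suppose also $J\xi=\bar\varphi'\otimes f'$. Integrating over $N$ first, and using $\xi(1,ng')=\xi(n^{-1},g')$, gives
\begin{equation}\label{second}
\cW_S(\mathbf g)(1)=\overline{\varphi_0(1)}\int_{N\backslash G'}f(g')f'(g')\,\omega(g')\varphi(1)\,\overline{\omega(g')\varphi'(1)}\,dg' .
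\end{equation}
In Iwasawa coordinates the right side integrates a Schwartz function on $\Mat_2$ against $|\det|^{s_1+s_2}$. So it defines a continuous functional $\ell_f$ of $JJ\xi_6$, holomorphic for $\Re(s_1+s_2)>-1$. By density, for every $\xi_6$ and every $h\in G_X$,
\begin{equation}\label{third}
\cW_S(\mathbf g)(h)=\ell_f\bigl(JJR(h)\xi_6\bigr).
\end{equation}

Now let $\xi$ have compact support. The group $U\times G'$ has a free open orbit on the Lagrangians of the twelve dimensional space. Matrix coefficients of $\omega$ are Schwartz functions on $U$ modulo $XX$. So there is a Schwartz function $\alpha(u,g')$, compactly supported in $g'$, with
\[
\int_{XX}\alpha(zu,g')\psi_Z^{-1}(z)\,dz=(\omega(g')\varphi,\omega(u)\varphi_0)\,\xi(1,g').
\]
Let $\xi_6$ be the extension of $\alpha$ by zero. It is entire in $s_1$, and $J\xi_6=\bar\varphi_0\otimes\varphi\otimes\xi$. For this choice, $\mathbf g$ is the extension by zero of the $I_2(\eta_2)$-valued Schwartz function
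\[
u\longmapsto\int_{G'}\alpha(u,g')\,R(g')f\,dg'
\]
on the open cell $U$ in the variety of isotropic planes for $G_X$. Hence $\mathbf g$ is entire in $(s_1,s_2)$.

The integral over $XY$ in $\cW_S$ is the Jacquet integral of $\eta_1\circ\det\times\eta_2\circ\det$. The proof of Lemma~\ref{FJ}(i), applied to the Grassmannian of planes in $L$, shows that it is entire and spans the $(XY,\psi_Z)$-equivariant functionals. The integral over $XX$ converges locally uniformly in the parameters, as it did for $\cW$. So \eqref{first} and \eqref{third} continue to $s_1=s_2=s$ with $\Re s>-\frac12$, and \eqref{first} continues to all $s$.

By Lemma~\ref{local}(ii) there is a surjection from $\bar\mu\circ\det\times\bar\mu^{-1}\circ\det$ to $\Delta_S$. Scale it so that the global Shalika functional pulls back to the Jacquet integral. Let $\bff_s$ be the image of $\mathbf g$. Then $\cW(\bff_s)=\cW_S(\mathbf g)$ on $G_{X,S}$, and \eqref{first} is (i).

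Finally take $s=0$. By \eqref{descenteq}, \eqref{normalize}, and the definition \eqref{adjoint} of $f_\Phi$, the number $\cW(\bff)(1)$ equals the right side of \eqref{second} for pure tensors. By density and translation, $\cW(\bff)(h)$ equals the right side of \eqref{third} for all $h\in G_{X,S}$. Hence $\bff=\bff_0$ by \eqref{injective}.
\end{proof}

\subsection{Absolute Convergence and Uniqueness}
For $\xi\in C_c^\infty(G_S)$ define the mutually adjoint operators
\[
\sigma(\xi)=\int_{G_S}\xi(g,1)\,\sigma(g)\,dg,\qquad \sigma(\xi)^*=\int_{G_S}\overline{\xi(1,g)}\,\sigma(g)\,dg .
\]
Let $d_1$ be defined as $d$ was, with $\phi^T$ in place of $\phi^{T,\nu}$.

\begin{lem}\label{unique}
Suppose that $\sigma$ satisfies {\rm(C)}, and let $\eta$ be $\mu$ or $\bar\mu^{-1}$.
\begin{enumerate}
\item[(i)] The vector $\sigma(\xi)^*\phi$ is defined for all $\xi\in I_4(\bar\eta\chi)$ and depends continuously on $\xi$ and $\phi$. For $f\in I_2(\eta)$ the function $d_1(s;f,\phi,\varphi)$ is holomorphic for $\Re s\geq0$. If $J\xi=\bar\varphi\otimes\bar f$, then
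\[
d_1(0;f,\phi,\varphi)=(\sigma(\xi)^*\phi)^T(1).
\]
\item[(ii)] A $G'_S$-invariant pairing of $\overline{I_4(\bar\eta\chi)}$ with $\sigma_S$ which vanishes on $C_c^\infty(G_S)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Work at one place, in Cartan coordinates $|t_1|\leq|t_2|\leq1$. A section is $O(|t_1t_2|^{\Re\eta+5/2})$, and the measure is $O(|t_1|^{-4}|t_2|^{-2})$. Let $e_j$ be the least exponent of $\sigma$ along $P_j$. Up to logarithms and continuous seminorms, matrix coefficients are bounded by
\[
|t_1|^2|t_2|\cdot|t_1/t_2|^{e_1}|t_2|^{2e_2};
\]
see~\cite[Chapter 15]{Wa} for archimedean places. In the product, $|t_1/t_2|$ has exponent $e_1+\frac12+\Re\eta$ and $|t_2|$ has exponent $2(e_2+1+\Re\eta)$. Both are positive. So $\sigma(\xi)^*\phi$ converges weakly, and the same holds for $\eta|\cdot|^s$ with $\Re s>-\varepsilon$. The vector is smooth because $\xi$ is smooth under the other copy of $G$.

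Lift $\varphi\otimes f_s$ to a family of sections by the right inverse of $J$. For $\Re s\gg0$, integrating over $N$ first identifies the $T$-th coefficient of the resulting vector with $d_1(s)$. This proves (i).

For (ii), filter $I_4$ by the orbits of $G\times G'$. At an archimedean place filter also by the order of transverse derivatives; a continuous functional vanishing on the open orbit involves only finitely many. Each boundary piece is induced from a subgroup $P_j\subset G'$. On the inducing space the radical acts trivially, and the center of $\GL_j$ acts with absolute value $|\det|^{\Re\eta+j/2+e'}$, where $e'\geq0$ comes from the derivatives. A nonzero pairing would give $\sigma$ the exponent $-(\Re\eta+j/2+e')$ along $P_j$, by Frobenius reciprocity. This contradicts (C). Treating the places of $S$ in turn proves (ii).
\end{proof}

\section{Proof of Theorem 1}

\subsection{The Integral over $\Sp_4$}
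Suppose that $\sigma$ has a generic Arthur parameter. For $\phi\in\sigma$ put
\[
K_\xi\phi(g')=\int_{[G]}\phi(g)\,\iota_4(\xi)(g,g')\,dg,\qquad
K_\xi^*\phi(g)=\int_{[G']}\phi(g')\,\overline{\iota_4(\xi)(g,g')}\,dg' .
\]

\begin{lem}\label{constant}
There is a constant $c$ such that $K_\xi\phi=\bar c\,\sigma(\xi)\phi$ and $K_\xi^*\phi=c\,\sigma(\xi)^*\phi$ for all $\xi\in C_c^\infty(G_S)$ and all $\phi\in\sigma$ unramified outside $S$.
\end{lem}

\begin{proof}
The map $\xi\otimes\phi\mapsto K_\xi\phi$ factors through the $G_S$-coinvariants of $C_c^\infty(G_S)\otimes\sigma_S$. These are identified with $\sigma_S$ by $\xi\otimes\phi\mapsto\sigma(\xi)\phi$. Thus $K_\xi\phi=C(\sigma(\xi)\phi)$ for a $G_S$-map $C$ from $\sigma_S$ to automorphic forms.

Outside $S$ the spherical section of $I_4$ is a bi-invariant function on $G(F_v)$. So a spherical Hecke operator acts on it in the same way through either variable. Therefore the image of $C$ has the Hecke eigenvalues of $\sigma$. A generic discrete parameter is a sum of distinct self-dual cuspidal representations, so it does not come from a proper Levi subgroup. Hence the image of $C$ is cuspidal, and it generates a sum of copies of $\sigma$. The multiplicity of $\sigma$ is one~\cite[Theorem 1.5.2]{Ar}, so $C$ is a scalar. The same argument applies to $K^*_\xi$. The two scalars are conjugate because the operators are adjoint.
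\end{proof}

Put $I_1(\Phi,\phi,\varphi)=\int_{[G]}\Phi\,\phi\,\theta_\varphi\,dg$. The next result is the version of Theorem~\ref{main} for the integral of~\cite{PSR}. It needs no hypothesis on twists.

\begin{theorem}\label{sp4}
Assume {\rm(A)}, and let $\sigma$ have a generic Arthur parameter. With the constant $c$ of Lemma~\ref{constant}, statements {\rm(a)} and {\rm(b)} of Theorem~\ref{main} hold for $I_1$, $d_1$, and $\phi\in\sigma$.
\end{theorem}

\begin{proof}
Take $\xi\in C_c^\infty(G_S)$ and $\varphi_0$ of norm one. Let $\xi_6$ and $\bff_s$ be given by Proposition~\ref{section}. Insert part (i) of that proposition into Proposition~\ref{yan}. The integral over $XY^*$ is $(\varphi_0,\varphi_0)=1$. Moving the convolution with $\xi$ onto $\phi$ gives
\begin{equation}\label{way1}
\cZ(s)=\cL^S(s)\,d_1(s;f_\Phi,\sigma(\xi)\phi,\varphi).
\end{equation}

On the other hand, $\mathcal E(\bff_0)=2\Theta$ by Propositions~\ref{section}(ii) and~\ref{SW}. By Lemma~\ref{FJ} the $(XX,\psi_Z)$-coefficient of $\Xi$ at $(ug,g')$ is $\overline{\theta_{\varphi_0}(ug)}\,\theta_\varphi(g')\,\iota_4(\xi)(g,g')$. Lemma~\ref{decay} and the rapid decay of $\phi$ allow the integrations to be interchanged. Using \eqref{thetanorm},
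\[
\cZ(0)=2\int_{[G']}\Phi\cdot\hk\bigl(\theta_\varphi\,K_\xi\phi\bigr)\,dg' .
\]
The function $K_\xi\phi$ is a cusp form, so $\hk$ can be moved to $\Phi$, on which it acts by $1$. Hence
\begin{equation}\label{way2}
\cZ(0)=2\,\bar c\,I_1(\Phi,\sigma(\xi)\phi,\varphi).
\end{equation}
By the Dixmier--Malliavin theorem every vector of $\sigma_S$ is a finite sum of vectors $\sigma(\xi)\phi$. So \eqref{way1} and \eqref{way2} prove (a).

Assume (C). The pairing
\[
(\xi,\phi)\longmapsto(K^*_\xi\phi)^T(1)-c\,(\sigma(\xi)^*\phi)^T(1)
\]
is $G'_S$-invariant and vanishes for $\xi\in C_c^\infty(G_S)$. By Lemma~\ref{unique} it vanishes for all $\xi\in I_4(\bar\mu\chi)$. Choose $\xi$ with $J\xi=\bar\varphi\otimes\bar f$. The first term is $I_1(\cF(f),\phi,\varphi)$, by Lemma~\ref{FJ} and \eqref{normalize}. The second is $c\,d_1(0;f,\phi,\varphi)$. This proves the first identity of (b). Multiplying its conjugate by $I_1(\Phi,\phi,\varphi)$ and applying (a) gives the second.
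\end{proof}

\subsection{Extension to Similitude Groups}
For $h\in H$ put $b(h)=\mathrm{diag}(h,\det h\cdot{}^th^{-1})$. Let $h$ act on $\Phi$, $f$, and $\phi$ by right translation by $b(h)$, and put $(h\varphi)(x)=\varphi(h^{-1}xh)$. The last is the action of $(b(h),h)$ in the extended Weil representation. With the measures of~\cite{File}, the definition of the theta lift gives
\begin{equation}\label{average}
I(\Phi,\phi,\varphi)=\int_{\A^\times H(F)\backslash H(\A)}I_1(h\Phi,h\phi,h\varphi)\,\nu^{-1}(h)\,dh .
\end{equation}
The inducing character and $\delta_P$ are trivial on $b(h)$. So for $h\in H_S$ conjugation by $b(h)$ gives
\begin{equation}\label{dtranslate}
d_1(s;hf,h\phi,h\varphi)=\int_{N_S\backslash G_S}f_s(g)\,\phi^T(b(h)g)\,\omega(g)\varphi(1)\,dg .
\end{equation}
Also $f_{h\Phi}=hf_\Phi$. Indeed, the Satake parameters show that $\Sigma$ is orthogonal to its nontrivial quadratic twists. Hence the pairing over $[G]$ in \eqref{adjoint} is invariant under $\GSp_4(\A)$.

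\begin{proof}[Proof of Theorem~\ref{main}]
Decompose $\pi$ into isotypic components for $G(\A)$. Then $\pi^+$ lies in the sum of the components in one orbit of $H(\A)$. Fix a component $\pi_1$ in this orbit, and let $H^0$ be its stabilizer. It is a product of local groups $H_v^0$. It contains $\A^\times$, $\SO(V_T)(\A)$, and $H(\mathcal O_v)$ for $v$ outside a finite set.

Only finitely many characters of $[H]$ are trivial on these three groups. They have the form $\eta\circ\det$ with $\eta$ a quadratic idele class character. If such a character is trivial on $H^0_v$ at a split place, then $\pi_v\otimes\eta_v\cong\pi_v$. By (B), each nontrivial one is therefore nontrivial on some $H_v^0$. Put these places in $S$. Enlarge $S$ further so that the tori $\GL_1$ and $\SO(V_T)$ have $S$-class number one. Write $K^S_H=\prod_{v\notin S}H(\mathcal O_v)$. A character of $[H]$ which is trivial on the open subgroup $H^0_SK_H^S$ is then trivial, and so
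\begin{equation}\label{approx}
H(\A)=H(F)\,H^0_S\,K_H^S .
\end{equation}

The restrictions to $G(\A)$ of the forms in $\pi_1$ are either zero or, by multiplicity one, make up an irreducible cuspidal representation $\sigma$. Let $c=0$ in the first case, and let $c$ be given by Theorem~\ref{sp4} in the second. Then (a) and (b) hold for $I_1$, $d_1$, and $\phi\in\pi_1$.

Let $\gamma\in H(F)\cap H_SK_H^S$. Translating all the data by $\gamma$ leaves $I_1$ unchanged. It leaves $d_1$ unchanged by \eqref{dtranslate}, since $\phi^T$ is left invariant under $b(H(F))$. So (a) and (b) hold on $\gamma\pi_1$ with the same $c$. By \eqref{approx} these translates include every component in the orbit that has vectors unramified outside $S$. Thus (a) and the first identity of (b) hold for $I_1$, $d_1$, and all $\phi\in\pi^+$ unramified outside $S$.

Apply these two identities to the data translated by $h$, and integrate against $\nu^{-1}(h)$. By \eqref{approx}, $h$ may be kept in a compact subset of $H_S$. By \eqref{average} and \eqref{dtranslate}, $I_1$ becomes $I$ and $d_1$ becomes $d$. The integration commutes with continuation in $s$, because \eqref{way1} and Lemma~\ref{unique} give the continuations as continuous functions of the data. This proves (a) and the first identity of (b). The formula for $|I|^2$ follows as before.
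\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
Condition (C) holds for every $S$, and the local factors of $L(s,\pi\times\tau\otimes\chi)$ are finite at $s=\frac12$. If $I\neq0$, the formula in Theorem~\ref{main}(b) shows that the central value and the Bessel coefficient are both nonzero.

Conversely, suppose both are nonzero. Choose $\pi^+$ and $\phi\in\pi^+$ with $\phi^{T,\nu}(1)\neq0$, and then choose $S$. The representation $\Ind(\bar\mu^{-1})$ is irreducible, so every section is an $f_\Phi$. By the proof of Lemma~\ref{unique}(i), $d(0;f_\Phi,\phi,\varphi)$ is the value of $\xi\mapsto(\pi(\xi)^*\phi)^{T,\nu}(1)$ at a section with $J\xi=\bar\varphi\otimes\bar f_\Phi$. This functional factors through $J$, and it is nonzero when $\xi$ approximates the delta function on $G_S$. So it is nonzero on some pure tensor. Theorem~\ref{main}(a) now gives $I\neq0$.
\end{proof}

\end{document}
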